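# Coupling delay as an extra dimension in lattices of phase oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a continuum theory for lattices of phase oscillators with delayed attractive coupling and prove error bounds that do not depend on the delay. The collective modes of a $d$-dimensional lattice obey a parabolic equation without delay in $d+1$ dimensions. The extra dimension is a circle whose size is set by the delay. The theory covers finite wave numbers and inhomogeneous frequencies and coupling strengths. For identical oscillators near synchrony it reduces to the deterministic Kardar–Parisi–Zhang equation, remains accurate for all times, and describes the late evolution even of rough initial states. For the segmentation clock, we prove that a unique pattern is reached in finite time if the tissue elongates by more than one cell per delay.

---

Oscillators that interact with their neighbors can synchronize and carry waves of phase [1]. When signals take time to act, the collective frequency depends on the delay and several synchronous states can coexist [2–4]. A prominent example is the segmentation clock of vertebrate embryos, in which slow signaling between cells affects both the period and the waves of gene expression [5,6].

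For weak coupling, a delay acts as a phase shift [7], with corrections that can be computed order by order [8]. To treat arbitrary delays in extended systems, Ares, Morelli, Jörg, Oates and Jülicher expanded the lattice dynamics in the lattice spacing [9]. They obtained a partial differential equation with delay and compared its steady profiles with simulations. They gave no error estimate and noted that short-wavelength instabilities mark a breakdown of the description. A later linear analysis showed that long delays also make the shortest wavelengths of the lattice relax slowly [10]. A smooth phase field cannot represent these modes.

Two other lines of work bear on this problem. First, a long delay can be viewed as a spatial coordinate [11]. For scalar equations this idea has led to rigorous amplitude equations near an instability [12] and to connections with the Kardar–Parisi–Zhang (KPZ) equation [13,14]. Second, nonlinear diffusion equations have been justified for systems without delay, including wave trains [15,16] and monotone lattice models [17,18]. For a delayed traffic model, a first-order continuum limit is known for delays below a threshold [19]. We know of no continuum theory of an oscillator lattice whose error is controlled for all delays.

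In this Letter, we construct such a theory and prove three statements about it. It follows (i) slowly modulated waves of finite wave number in inhomogeneous lattices, (ii) smooth bounded modulations of the synchronous state for all times, and (iii) the late evolution of every history within the attractive range of the coupling. All three bounds are uniform in the delay. We then treat the segmentation clock, for which we replace the numerical stability check of Ref. [9] by an exact global result.

We consider the model of Ref. [9] on $\mathbb Z^d$, with lengths in units of the lattice spacing,

$$
\dot\theta_{\mathbf i}(t)=\omega+\varepsilon\,\big\langle h\big(\theta_{\mathbf i+\mathbf e}(t-\tau)-\theta_{\mathbf i}(t)\big)\big\rangle . \tag{1}
$$

Brackets denote the average over the $2d$ unit vectors $\mathbf e$. The function $h$ is smooth and $2\pi$-periodic, $\tau>0$, and $\omega$ and $\varepsilon$ may depend on position and time. A continuous history is prescribed for $0\le t\le\tau$. We fix reference values $\omega_0,\varepsilon_0$ and a collective frequency $\Omega$ with

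$$
\Omega=\omega_0+\varepsilon_0h(-\Omega\tau),\qquad \alpha\equiv\varepsilon_0h'(-\Omega\tau)>0 . \tag{2}
$$

The inequality is the condition for linearly stable synchrony [4]. We take $1/\alpha$ as the unit of time. The deviation $u_{\mathbf i}=\theta_{\mathbf i}-\Omega t$ obeys

$$
\dot u_{\mathbf i}=\langle g(z_{\mathbf e})\rangle,\qquad z_{\mathbf e}=u_{\mathbf i+\mathbf e}(t-\tau)-u_{\mathbf i}(t), \tag{3}
$$

where $g(z)=\omega-\Omega+\varepsilon h(z-\Omega\tau)$.

Below, $C$, $c$ and the constants implied by $O(\cdot)$ depend only on $d$, on bounds for $g$ and its derivatives, and on the bounds named in each statement. They do not otherwise depend on $\tau$. For example, they are the same for all delays $\tau+nT$, where $T=2\pi/\Omega$.

We first show why an expansion in space alone is insufficient. For identical oscillators, perturbations $e^{st+i\mathbf k\cdot\mathbf x}$ of the synchronous state in the continuum equation of Ref. [9] satisfy

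$$
(1+s)e^{s\tau}=1-k^2/2d . \tag{4}
$$

Fix any $\operatorname{Re}s>0$ and increase $\operatorname{Im}s$ from zero. The argument of the left side grows continuously through $\pi$, and at that point Eq. (4) holds for a real $k$. Every positive growth rate therefore occurs, for every $\tau>0$. This is the ill-posedness known from the delayed heat equation [20]. On the lattice, the right side is $\langle\cos\mathbf k\cdot\mathbf e\rangle$, and comparing moduli shows that no mode grows.

We therefore introduce an additional coordinate $\sigma$. Define

$$
P=1+\tau,\qquad \gamma=1/P,\qquad \rho=\tau/P,\qquad N=t/P , \tag{5}
$$

so that $\gamma+\rho=1$. Let $U(\mathbf r,N)$ be a field on the cylinder $\mathbf r=(\mathbf x,\sigma)$, with period $2P$ in $\sigma$. It defines the lattice state

$$
\bar u_{\mathbf i}(t)=U\big(\mathbf i,\;t+P[\mathbf i],\;t/P\big),\qquad [\mathbf i]=i_1+\dots+i_d . \tag{6}
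$$

Each oscillator travels around the circle at unit speed, and neighbors sit on opposite sides of it. Since $-\tau\pm P\equiv1$ modulo $2P$, the delayed neighbor reads the field at $(\mathbf r+\hat{\mathbf e},N-\rho)$, where $\hat{\mathbf e}=(\mathbf e,1)$. The residual of $\bar u$ in Eq. (3) is thus exactly

$$
R=\partial_\sigma U+\gamma\,\partial_NU-\big\langle g\big(U(\mathbf r+\hat{\mathbf e},N-\rho)-U(\mathbf r,N)\big)\big\rangle . \tag{7}
$$

No coordinate in Eq. (7) is shifted by more than one, however long the delay. A gradient expansion is now uniform in $\tau$.

For a gradient $\mathbf p=(\mathbf k,p_\sigma)$, let $H(\mathbf r,N,\mathbf p)$ be a smooth branch of solutions of

$$
p_\sigma+\gamma H=\langle g(\Delta_{\mathbf e})\rangle,\qquad \Delta_{\mathbf e}=\hat{\mathbf e}\cdot\mathbf p-\rho H . \tag{8}
$$

We write $H_{\mathbf r}$, $H_N$, $H_{\mathbf p}$ for its partial derivatives and set

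$$
w_{\mathbf e}=g'(\Delta_{\mathbf e}),\qquad m=\gamma+\rho\langle w_{\mathbf e}\rangle,\qquad \boldsymbol\eta_{\mathbf e}=\hat{\mathbf e}-\rho H_{\mathbf p}. \tag{9}
$$

We call the coupling attractive if all $w_{\mathbf e}$ are positive. Then $m>0$, and the implicit function theorem applies to Eq. (8). The continuum equation is

$$
\begin{aligned}
\partial_NU&=H+J,\\
J&=\frac1{2m}\Big\langle w_{\mathbf e}\big[\boldsymbol\eta_{\mathbf e}\cdot(\nabla\nabla U)\,\boldsymbol\eta_{\mathbf e}-\rho(\hat{\mathbf e}+\boldsymbol\eta_{\mathbf e})\cdot H_{\mathbf r}+\rho^2H_N\big]\Big\rangle ,
\end{aligned} \tag{10}
$$

where $\nabla$ acts on $\mathbf r$ and all coefficients are evaluated at $\mathbf p=\nabla U$.

Eq. (10) contains no delay. Differentiating Eq. (8) shows that every $\boldsymbol\eta_{\mathbf e}$ has $\sigma$-component $1/m$. Moreover, $\boldsymbol\eta_{\mathbf e}-\boldsymbol\eta_{-\mathbf e}=(2\mathbf e,0)$. These vectors therefore span $\mathbb R^{d+1}$, and Eq. (10) is strictly parabolic for attractive coupling.

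Our first result concerns modulations on a scale $1/\delta$. The symbol $\partial^j$ stands for any derivative of order $j$ in $(\mathbf r,N)$.

*(i) Let $U$ solve Eq. (10) for $0\le N\le N_1$, possibly up to a defect that is $O(\delta^2)$ together with its first derivatives. Suppose that all $w_{\mathbf e}\ge2\lambda>0$ and that*

$$
|\partial^{j+1}U|,\ |\partial^j\omega|,\ |\partial^j\varepsilon|\le A\delta^j,\qquad j=0,1,2 .
$$

*If the history differs from $\bar u$ by at most $E_0$, then*

$$
\sup_{\mathbf i}|u_{\mathbf i}(t)-\bar u_{\mathbf i}(t)|\le E_0+C\delta^2N \tag{11}
$$

*for $N\le N_1$, as long as $\delta$ and the right side are smaller than a constant $c>0$.*

We first estimate the residual. With $Y_{\mathbf e}=\hat{\mathbf e}\cdot\nabla-\rho\,\partial_N$, the argument of $g$ in Eq. (7) is

$$
Y_{\mathbf e}U+\tfrac12Y_{\mathbf e}^2U+O(\delta^2)=\Delta_{\mathbf e}-\rho J+\tfrac12Y_{\mathbf e}^2U+O(\delta^2).
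$$

The hypotheses give $J=O(\delta)$ and $\partial J=O(\delta^2)$. Expanding $g$ and using Eq. (8) yields

$$
R=mJ-\tfrac12\langle w_{\mathbf e}Y_{\mathbf e}^2U\rangle+O(\delta^2).
$$

Differentiating Eq. (10) gives

$$
\begin{aligned}
\nabla\partial_NU&=(\nabla\nabla U)H_{\mathbf p}+H_{\mathbf r}+O(\delta^2),\\
\partial_N^2U&=H_{\mathbf p}\cdot\nabla\partial_NU+H_N+O(\delta^2).
\end{aligned}
$$

With these substitutions, $Y_{\mathbf e}^2U$ equals the square bracket in Eq. (10) up to $O(\delta^2)$. Hence $R=O(\delta^2)$.

As in the theory of monotone schemes [17], a comparison argument converts the residual into an error. Here it must do so without losing a factor of $\tau$. Suppose that $g'\ge\lambda$ within a distance $\mu$ of the phase differences of $\bar u$, where we may take $\lambda\le1$. Suppose also that $|R|\le\bar R(N)$, with $\bar R$ continuous and nonincreasing. We claim that $\xi=u-\bar u$ satisfies

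$$
|\xi_{\mathbf i}(t)|\le E(t)\equiv E_0+\frac1\lambda\int_0^{t/P}\bar R(N)\,dN \tag{12}
$$

as long as $E<\mu/2$.

While $|\xi|<\mu/2$, the mean value theorem gives

$$
\dot\xi_{\mathbf i}=\big\langle c_{\mathbf e}\,[\xi_{\mathbf i+\mathbf e}(t-\tau)-\xi_{\mathbf i}(t)]\big\rangle-R ,
$$

with coefficients $c_{\mathbf e}(\mathbf i,t)\ge\lambda$. Because $\bar R$ is nonincreasing,

$$
\dot E+\langle c_{\mathbf e}\rangle[E(t)-E(t-\tau)]\ge(\gamma/\lambda+\rho)\bar R\ge\bar R .
$$

If Eq. (12) holds on one interval of length $\tau$, then on the next interval

$$
\frac{d}{dt}(\pm\xi_{\mathbf i}-E)\le-\langle c_{\mathbf e}\rangle(\pm\xi_{\mathbf i}-E)
$$

at each site separately. Thus $\pm\xi_{\mathbf i}-E$ stays nonpositive, and $|\xi_{\mathbf i}|$ cannot reach $\mu/2$. Induction proves Eq. (12). In the setting of (i), the phase differences of $\bar u$ are $\Delta_{\mathbf e}+O(\delta)$ and $g''$ is bounded, so a fixed $\mu$ exists for small $\delta$. Taking $\bar R=C\delta^2$ proves Eq. (11).

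Fields that satisfy these hypotheses are readily constructed. Let $\omega$ and $\varepsilon$ be functions of $(\delta\mathbf x,\delta N)$, and take an initial field $\delta^{-1}W(\delta\mathbf r)$ on the cylinder. Assume that $\omega$, $\varepsilon$ and $\nabla W$ are bounded together with all their derivatives, and that the initial weights $w_{\mathbf e}$ have a positive lower bound. In the slow variables, the method of characteristics solves $\partial_NW_0=H$ with initial value $W$ up to some time $c$. This time is uniform in the delay, because $\tau$ enters Eq. (8) only through $g$ and $\rho\in[0,1]$. Along the same characteristics we integrate $\partial_NW_1=H_{\mathbf p}\cdot\nabla W_1+J[W_0]$ from $W_1=0$.

Then $U=\delta^{-1}W_0+W_1$ has defect $O(\delta^2)$. For a history that matches $\bar u$, the phase error is therefore $O(\delta)$ up to times $c(1+\tau)/\delta$, although the phases themselves vary by amounts of order $1/\delta$.

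Fields independent of $\sigma$ form a closed $d$-dimensional theory. Their local frequency $\nu=\Omega+\gamma H$ and their diffusion matrix in the time $t$ are

$$
\nu=\omega+\varepsilon\langle h(\mathbf k\cdot\mathbf e-\nu\tau)\rangle,\qquad
D=\frac{\big\langle w_{\mathbf e}(\mathbf e-\tau\nabla_{\mathbf k}\nu)(\mathbf e-\tau\nabla_{\mathbf k}\nu)^{\mathsf T}\big\rangle}{2(1+\tau\langle w_{\mathbf e}\rangle)} . \tag{13}
$$

For $\tau\to0$ this is ordinary nonlinear phase diffusion [1].

We next consider identical oscillators, $\omega=\omega_0$ and $\varepsilon=\varepsilon_0$. Then $g(z)=z+\kappa z^2/2+O(z^3)$, with $\kappa=h''(-\Omega\tau)/h'(-\Omega\tau)$. For small gradients, the leading terms of Eq. (10) form the deterministic KPZ equation

$$
\partial_NU=\frac12\Big[\partial_\sigma^2U+\frac1d\nabla_{\mathbf x}^2U\Big]+\frac\kappa2\Big[(\partial_\sigma U)^2+\frac1d|\nabla_{\mathbf x}U|^2\Big]. \tag{14}
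$$

The Cole–Hopf map $\Phi(U)=(e^{\kappa U}-1)/\kappa$, read as $\Phi(U)=U$ for $\kappa=0$, turns Eq. (14) into a heat equation. Bounded initial data therefore have explicit global solutions that remain within their initial range.

*(ii) Let $U$ solve Eq. (14) with initial value $F$, where $|\nabla^jF|\le A\delta^j$ for $j=0,\dots,4$. If the history differs from $\bar u$ by at most $E_0$, and $\delta,E_0<c$, then*

$$
\sup_{\mathbf i,\;t\ge0}|u_{\mathbf i}(t)-\bar u_{\mathbf i}(t)|\le E_0+C\delta . \tag{15}
$$

The amplitude $A$ need not be small. For the proof, suppose that a solution of Eq. (14) obeys

$$
|\nabla^jU|\le Cb\,\zeta^{j-1},\qquad j=1,\dots,4, \tag{16}
$$

where $b(N)\le\zeta(N)\le1$ change by bounded factors over unit intervals of $N$. Eq. (14) then gives $\partial_NU=O(b\zeta)$, while $\nabla\partial_NU$ and $\partial_N^2U$ are $O(b\zeta^2)$. The function $g$ in Eq. (7) consequently takes the value

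$$
\hat{\mathbf e}\cdot\nabla U+\tfrac12(\hat{\mathbf e}\cdot\nabla)^2U-\rho\,\partial_NU+\tfrac\kappa2(\hat{\mathbf e}\cdot\nabla U)^2+O(b\zeta^2).
$$

After averaging, the first term cancels $\partial_\sigma U$. The other explicit terms cancel $\gamma\,\partial_NU$ by Eq. (14), since $\gamma+\rho=1$. Hence $R=O(b\zeta^2)$.

Under the hypotheses of (ii), the heat kernel gives $|\nabla^j\Phi(U)|\le C\min(\delta^j,N^{-j/2})$. By the chain rule, Eq. (16) holds with $b=\zeta=(\delta^{-2}+N)^{-1/2}$. Since $\int_0^\infty\zeta^3dN=2\delta$, Eq. (12) with $\lambda=1/2$ proves Eq. (15).

This result shows that the extra dimension carries real modes of the lattice. For $q=\pi n/P$ with integer $n$, and a fixed amplitude $B$ with $|\kappa B|<1$, Eq. (14) has solutions whose lattice values are

$$
\Phi(\bar u_{\mathbf i})=B\,(-1)^{n[\mathbf i]}\cos(\mathbf k\cdot\mathbf i+qt)\,\exp\Big[-\frac{(q^2+k^2/d)\,t}{2P}\Big]. \tag{17}
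$$

For $\mathbf k=0$, fixed $n\ne0$ and long delay, the lattice follows them with error $O(1/\tau)$. Their lifetime is $2P^3/\pi^2n^2$.

The mode $n=2$ is a spatially uniform oscillation of finite amplitude. No autonomous equation for $\theta(\mathbf x,t)$ that is first order in time, free of delay, and invariant under translations and phase shifts can reproduce it, since uniform states of such an equation rotate at a constant rate. The mode $n=1$ lives four times longer and alternates between neighboring sites, so it is also absent from the smooth field of Ref. [9]. It is the nonlinear form of the slow short-wavelength mode of Ref. [10]. On the cylinder, both are long waves.

We now show that Eq. (14) leaves out no slow dynamics in this regime, by dropping the smoothness assumption on the history.

*(iii) Let the history of $u$ take values in an interval of length $M$, and suppose that $g'\ge\lambda>0$ on $[-M,M]$. For every $N_0\ge2$ there is a solution $U$ of Eq. (14), defined for $N\ge N_0$, such that*

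$$
\sup_{\mathbf i,\;t\ge N_0P}|u_{\mathbf i}(t)-\bar u_{\mathbf i}(t)|\le C\,\frac{\ln N_0}{\sqrt{N_0}} . \tag{18}
$$

For $h=\sin$ and $\varepsilon_0>0$, the hypothesis is $M+\operatorname{dist}(\Omega\tau,2\pi\mathbb Z)<\pi/2$.

We may take the interval to be $[0,M]$. The solution stays in it, because at either endpoint the right side of Eq. (3) does not point outward. For $t\ge\tau$, let $G(t)$ be the supremum of $|z_{\mathbf e}|$ over all sites, directions and times from $t$ on. The main task is to prove

$$
G(t)\le C\,(t/P)^{-1/2}. \tag{19}
$$

We first show that $G$ falls below any given $G_*>0$ within a bounded multiple of $P$. Fix $\mathbf e$ and $t_0\ge\tau$ with $G(t_0)\ge G_*$. The quantity $z_{\mathbf e}$ is the difference of two solutions of Eq. (3), namely $u$ and a translate of $u$. For $t\ge2\tau$ it therefore obeys the linear equation found above for $\xi$, with $R=0$ and coefficients between $\lambda$ and $\Lambda=\max g'$. So does $X=G(t_0)\mp z_{\mathbf e}$, which lies in $[0,2M]$ for $t\ge t_0$. For $t\ge t_0+\tau$ it follows that

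$$
\dot X_{\mathbf i}\ge-\Lambda X_{\mathbf i}+\frac{\lambda}{2d}X_{\mathbf i+\mathbf e}(t-\tau),\qquad |\dot X_{\mathbf i}|\le2\Lambda M .
$$

We integrate the first inequality over one time unit and then use the second. For $t\ge t_0+2P$ this gives

$$
X_{\mathbf i}(t)\ge c\int_0^1X_{\mathbf i+\mathbf e}(t-\tau-s)\,ds\ge c'X_{\mathbf i+\mathbf e}(t-\tau)^2 . \tag{20}
$$

Take $n=\lceil2M/G_*\rceil$ and $t\ge t_0+(n+1)P$. Along the chain $(\mathbf i+l\mathbf e,\,t-l\tau)$ with $0\le l<n$, the sum of $z_{\mathbf e}$ telescopes and has modulus at most $M$. The sum of $X$ is therefore at least $nG_*-M\ge M$, so one of its terms is at least $M/n$. Applying Eq. (20) at most $n$ times gives $X_{\mathbf i}(t)\ge c_*>0$, where $c_*$ depends on $G_*$ but not on $\tau$. This holds for every site, direction and sign. Hence $G$ drops by at least $c_*$ in each time $(n+1)P$ until it is below $G_*$.

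To obtain the rate, we remove the quadratic nonlinearity by the Cole–Hopf map, as was done for wave trains in Ref. [16]. Let $Z=\Phi(u)$, continued by zero to $t<0$, and define

$$
(Q_{\mathbf e}Z)_{\mathbf i}(t)=Z_{\mathbf i+\mathbf e}(t-\tau),\qquad (KZ)(t)=\int_0^\infty e^{-s}\langle Q_{\mathbf e}Z\rangle(t-s)\,ds .
$$

Since $g(z)=\Phi(z)+O(z^3)$, Eq. (3) gives $\dot Z+Z=\langle Q_{\mathbf e}Z\rangle+O(G(t_0)^3)$ for $t\ge t_0$. The bounded function $f=Z-KZ$ then satisfies $\dot f+f=O(G(t_0)^3)$ at these times. For all real $t$, therefore,

$$
|f(t)|\le CG(t_0)^3+Ce^{-(t-t_0)/2}. \tag{21}
$$

Iterating $Z=KZ+f$ yields, for any integer $L\ge1$,

$$
(Q_{\mathbf e}-1)Z=(Q_{\mathbf e}-K)K^LZ+\sum_{l=0}^{L-1}(Q_{\mathbf e}-K)K^lf-f . \tag{22}
$$

The operators $Q_{\mathbf e}K^l$ and $K^{l+1}$ contain the same total delay $(l+1)\tau$. Apart from this shift, both average over a simple random walk of $l+1$ steps and an independent Gamma-distributed time. In $Q_{\mathbf e}K^l$, the first step is fixed to $\mathbf e$ and the Gamma distribution has order $l$ instead of $l+1$.

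For $l\ge1$ the two Gamma densities have ratio $s/l$, so their $L^1$ distance is at most the standard deviation of $s/l$, which is $l^{-1/2}$. By exchangeability of the steps, the ratio of the two endpoint distributions is $2d$ times the mean fraction of steps equal to $\mathbf e$, given the endpoint. Their $L^1$ distance is thus at most $[2d/(l+1)]^{1/2}$. In the supremum norm we obtain

$$
\|(Q_{\mathbf e}-K)K^l\|\le C(1+l)^{-1/2}.
$$

We split $f$ into two parts bounded by the two terms of Eq. (21). Each application of $K$ or $Q_{\mathbf e}$ multiplies the exponential term by at most $2e^{\tau/2}\le e^P$. For $t\ge t_0+4LP$, its total contribution to Eq. (22) is at most $CLe^{-L}$. Since $|z_{\mathbf e}|\le C|(Q_{\mathbf e}-1)Z|$, we conclude that

$$
G(t_0+4LP)\le C_1\big[L^{-1/2}+L^{1/2}G(t_0)^3\big]. \tag{23}
$$

If $G(t_0)\le\beta\le G_*$, choose $L=\lceil(4C_1/\beta)^2\rceil$. For a sufficiently small fixed $G_*$, the right side of Eq. (23) is at most $\beta/2$. A bound $\beta$ is thus halved within a time $CP/\beta^2$. Summing these times over successive halvings proves Eq. (19).

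It remains to construct $U$. For bounded $N_0$, a constant $U$ satisfies Eq. (18), so we take $N_0$ large. Put $t_0=N_0P$, and let $\beta=CN_0^{-1/2}\le1$ be the bound on $G(t_0)$. Define $F_0(\mathbf i,\sigma)=u_{\mathbf i}(t)$, where $t\in[t_0,t_0+2P)$ is fixed by $t+P[\mathbf i]\equiv\sigma$ modulo $2P$. Extend $F_0$ so that it is constant in $\mathbf x$ on each lattice cell.

After $t_0$ we have $|\dot u|\le\Lambda\beta$, and hence $|u_{\mathbf i+\mathbf e}(t+P)-u_{\mathbf i}(t)|\le(1+\Lambda)\beta$. These bounds control the variation of $F_0$ along the circle, between neighboring sites, and across the point where the time window closes. They give

$$
|F_0(\mathbf r)-F_0(\mathbf r')|\le C\beta\,(1+|\mathbf r-\mathbf r'|).
$$

Smoothing $F_0$ on the unit scale produces a bounded $F$ with $|F-F_0|\le C\beta$ and $|\nabla^jF|\le C\beta$ for $j=1,\dots,4$.

Let $U$ solve Eq. (14) with $U=F$ at $N=N_0$. The heat kernel gives Eq. (16) with $\zeta=(1+N-N_0)^{-1/2}$ and $b=\min(\beta,\zeta)$. In particular $\partial_NU=O(\beta)$, so $|u-\bar u|\le C\beta$ on $[t_0,t_0+\tau]$. Finally,

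$$
\int_{N_0}^\infty b\,\zeta^2\,dN=2\beta\,[1+\ln(1/\beta)] .
$$

Eq. (12), started at $t_0$, now proves Eq. (18).

We turn to the segmentation clock in the setting of Ref. [9]. The lattice is one-dimensional, and $\omega$ and $\varepsilon$ are bounded, piecewise continuous functions of the position $y=i-vt$ relative to the moving tip. Cells with $y\ge0$ have the prescribed phase $\Omega t$. The coupling vanishes at the arrest front and need not be attractive where cells slow down, so (i) does not cover the whole tissue. However, signals travel at most one cell per delay. If $v\tau>1$, the tip outruns them, and the lattice can be treated exactly for any $h$.

Cell $i$ leaves the tip at time $t_i=i/v$. We introduce its age $s=t-t_i=-y/v$ and write $\theta_i=\Omega t_i+\psi_i(s)$. Then $\psi_i(s)=\Omega s$ for $s\le0$, and for $s>0$ Eq. (1) becomes

$$
\psi_i'(s)=\omega(-vs)+\frac{\varepsilon(-vs)}2\sum_\pm h\Big(\psi_{i\pm1}\big(s-\tau\mp\tfrac1v\big)\pm\frac\Omega v-\psi_i(s)\Big). \tag{24}
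$$

Both neighbors enter at ages smaller than $s$ by at least $s_*=\tau-1/v>0$. On each successive age interval of length $s_*$, Eq. (24) is therefore a scalar equation with a Lipschitz right side. It has exactly one solution $\psi$ that is independent of $i$. This solution defines the traveling profile $\phi(y)=\psi(-y/v)+\Omega y/v$.

Now take an arbitrary history behind the tip, and let $i_0=\lceil v\tau\rceil$ be the first cell to leave the tip at or after time $\tau$. Up to age $s_*$, cells $i\ge i_0$ receive only prescribed signals, so $\psi_i=\psi$ there. By induction on $n$, all cells $i\ge i_0+n$ follow $\psi$ up to age $(n+1)s_*$. In particular, $\psi_i(s)=\psi(s)$ whenever $s\le(i-v\tau)s_*$. In the original variables,

$$
\theta_i(t)=\Omega t+\phi(y)\qquad\text{for}\quad 0\le-y\le\Big(v-\frac1\tau\Big)(t-\tau). \tag{25}
$$

Every initial perturbation, of any size, thus leaves a tissue of finite length in finite time. For the zebrafish parameters of Ref. [9], $v=0.249$ cells/min and $\tau=20.75$ min, we have $v\tau\approx5.2$. The 39 oscillating cells carry the exact pattern after at most 195 min, or about 8.3 periods. Cells that arrest later have phases $\Omega i/v+\text{const}$, so the known relation $S=vT$ for the segment length [5,9,21] holds exactly on the lattice.

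Ares et al. suggested that phase profiles could distinguish delays $\tau$ and $\tau+nT$, which give the same period. Eq. (24) shows where the difference appears. For $s\le s_*$ it reduces to

$$
\psi'=\omega+\varepsilon\,h\big(\Omega(s-\tau)-\psi\big), \tag{26}
$$

which is unchanged when $\tau$ is increased by $nT$. The two profiles therefore coincide up to the distance $v\tau-1$ from the tip.

They separate at this distance under the following conditions. As in Ref. [9], let $\varepsilon=\varepsilon_0$ throughout this region and slightly beyond, and let $\omega<\omega_0$ behind the tip. Assume also that $h'$ does not vanish at the argument in Eq. (26) for $s=s_*$. By Eq. (2), $\chi=\psi-\Omega s$ obeys

$$
\chi'=\omega-\omega_0+\varepsilon_0[h(-\Omega\tau-\chi)-h(-\Omega\tau)],\qquad\chi(0)=0,
$$

so $\chi<0$ for small $s>0$. Just beyond $s_*$, the profile with the longer delay still obeys Eq. (26). For the shorter delay, the signal from the anterior neighbor is shifted by $\chi(s-s_*)\ne0$. If the profiles agreed on an interval beyond $s_*$, this shift would leave $h$ unchanged, which contradicts $h'\neq0$. The point of separation thus measures the shorter delay. For the zebrafish values, $v\tau-1$ is about four cells.

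Our results have definite limits. Statement (i) requires attractive coupling on every bond and does not extend through sharp fronts between waves of very different wave numbers. Statement (iii) concerns histories within one attractive range, which excludes vortices and transitions between different collective frequencies. We do not know whether the logarithm in Eq. (18) is necessary. We have not treated noise, or the segmentation clock with $v\tau\le1$.

In summary, an attractively coupled lattice with delay behaves on large scales like a medium without delay that has one more dimension. In physical time units, this dimension is a circle of circumference $2(\tau+1/\alpha)$. The resulting Eqs. (10) and (14) are parabolic, contain the slow modes that a smooth phase field misses, and approximate the lattice with errors that do not grow with the delay. In the segmentation clock, elongation faster than one cell per delay makes the pattern unique and erases the initial state in finite time.

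---

[1] Y. Kuramoto, *Chemical Oscillations, Waves, and Turbulence* (Springer, Berlin, 1984).

[2] H. G. Schuster and P. Wagner, Prog. Theor. Phys. **81**, 939 (1989).

[3] M. K. S. Yeung and S. H. Strogatz, Phys. Rev. Lett. **82**, 648 (1999).

[4] M. G. Earl and S. H. Strogatz, Phys. Rev. E **67**, 036204 (2003).

[5] L. G. Morelli, S. Ares, L. Herrgen, C. Schröter, F. Jülicher, and A. C. Oates, HFSP J. **3**, 55 (2009).

[6] L. Herrgen, S. Ares, L. G. Morelli, C. Schröter, F. Jülicher, and A. C. Oates, Curr. Biol. **20**, 1244 (2010).

[7] E. M. Izhikevich, Phys. Rev. E **58**, 905 (1998).

[8] C. Bick, B. W. Rink, and B. A. J. de Wolff, arXiv:2510.27524.

[9] S. Ares, L. G. Morelli, D. J. Jörg, A. C. Oates, and F. Jülicher, Phys. Rev. Lett. **108**, 204101 (2012).

[10] D. J. Jörg, L. G. Morelli, S. Ares, and F. Jülicher, Phys. Rev. Lett. **112**, 174101 (2014).

[11] F. T. Arecchi, G. Giacomelli, A. Lapucci, and R. Meucci, Phys. Rev. A **45**, R4225 (1992); G. Giacomelli and A. Politi, Phys. Rev. Lett. **76**, 2686 (1996).

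[12] S. Yanchuk, L. Lücken, M. Wolfrum, and A. Mielke, Discrete Contin. Dyn. Syst. **35**, 537 (2015).

[13] M. Kardar, G. Parisi, and Y.-C. Zhang, Phys. Rev. Lett. **56**, 889 (1986).

[14] S. R. Dahmen and H. Hinrichsen, arXiv:cond-mat/0703301; D. Pazó and J. M. López, Phys. Rev. E **82**, 056201 (2010).

[15] A. Doelman, B. Sandstede, A. Scheel, and G. Schneider, Mem. Amer. Math. Soc. **199**, no. 934 (2009).

[16] B. de Rijk, arXiv:2205.04272; J. Alexopoulos and B. de Rijk, arXiv:2508.08637.

[17] G. Barles and P. E. Souganidis, Asymptotic Anal. **4**, 271 (1991).

[18] S. Chatterjee, arXiv:2102.13131; S. Chatterjee and P. E. Souganidis, arXiv:2108.00538.

[19] J. Firozaly, arXiv:1601.02507.

[20] M. Dreher, R. Quintanilla, and R. Racke, Appl. Math. Lett. **22**, 1374 (2009); R. S. Ismagilov, N. A. Rautian, and V. V. Vlasov, arXiv:1402.4107.

[21] J. Cooke and E. C. Zeeman, J. Theor. Biol. **58**, 455 (1976).
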